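\documentclass[a4paper]{article}
\usepackage[a4paper, total={6in, 9in}]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{maintheorem}{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\sumk}{\sideset{}{^*}\sum}
\newcommand{\fs}{\mathfrak{s}}

\title{On the Barban--Vehov sum as a combination of squares}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\Sigma_q(U)=\sum_{d,e\le U,\ (de,q)=1}\frac{\mu(d)\mu(e)}{[d,e]}\log\frac Ud\log\frac Ue$.
We give a short proof of Zuniga Alterman's explicit estimate
$\Sigma_q(U)=\frac{q}{\varphi(q)}\log U-\fs_q+O^*(K_q/\log U)$.
An identity between Euler factors turns $\Sigma_q(U)$ into a combination of harmonic sums of squares. One summation by parts then produces the main term, the constant $\fs_q$ and the error term together.

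The error is at most $4^{\omega(q)}\bigl(430\,U^{-2/5}+1/(350\log U)\bigr)$ for all $U>1$ and all $q$. This improves the known values of $K_1$ and $K_2$ and gives a value of $K_q$ for every $q$.
\end{abstract}

\section{Notation and basic conventions}

The letter $p$ is reserved for primes, $\log^+x=\max\{\log x,0\}$, and $f=O^*(g)$ means $|f|\le g$. We fix a positive integer $q$, denote by $\omega(q)$ the number of its distinct prime factors, and put
\[
Q=\frac{q}{\varphi(q)},\qquad
\gamma_q=\gamma+\sum_{p\mid q}\frac{\log p}{p-1},\qquad
\kappa(n)=n\prod_{p\mid n}\Bigl(1+\frac1p\Bigr),
\]
where $\gamma$ is Euler's constant. The letter $k$ always denotes a square-free positive integer coprime to $q$, and $\sum^*_k$ runs over all such integers. The letter $v$ denotes $1$ or $2$.

\section{Introduction}

If Selberg's sieve is run with the logarithmic weights of Barban and Vehov \cite{BV68}, its main term is governed by the quadratic form
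\[
\Sigma_q(U)=\sum_{\substack{d,e\\(de,q)=1}}\frac{\mu(d)\mu(e)}{[d,e]}
\log^+\Bigl(\frac Ud\Bigr)\log^+\Bigl(\frac Ue\Bigr),\qquad U>1.
\]
After work of Barban--Vehov and of Motohashi \cite{Mot74}, Graham \cite{Gra78} obtained $\Sigma_1(U)=\log U+O(1)$. Zuniga Alterman \cite[Thm.~1]{ZA22} found the second term for every $q$, with an explicit error. We prove his theorem in the following form, which is made more precise in \S\ref{conclusion}.

\begin{maintheorem}\label{main}
For every $q\ge1$ there is a constant $\fs_q$, given by \eqref{sq}, such that, for all $U>1$,
\[
\Sigma_q(U)=\frac{q}{\varphi(q)}\log U-\fs_q+O^*\Bigl(\frac{K_q}{\log U}\Bigr),
\qquad K_q=400\cdot4^{\omega(q)}.
\]
If $U\ge10^{25/2}$, one may take $K_q=0.13\cdot4^{\omega(q)}$, so that $K_1=0.13$ and $K_2=0.52$. Moreover,
\begin{equation}\label{digits}
\fs_1=0.60731\ldots,\qquad \fs_2=1.4728\ldots.
\end{equation}
\end{maintheorem}

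In the range $U\ge10^{25/2}$, the constants of \cite{ZA22} are $K_1\approx0.424$ and $K_2\approx3.79$. The proof given there builds on Helfgott's work \cite[Ch.~6]{Hel19}. It cuts the sum at $(d,e)\asymp U^{2/3}$, treats four pieces separately, and needs about a dozen explicit mean values of multiplicative functions, several of them checked by computer over long ranges. For $q=1$, Carneiro, Chirre, Helfgott and Mej\'ia-Cordero \cite{CCHM22} gave a shorter proof by shifting a double contour integral, but their error term is not explicit. Ramar\'e and Zuniga Alterman \cite{RZA24} have a short argument for an upper bound, which does not yield an asymptotic formula.

The obstacle in the real-variable approach is that, once the greatest common divisor is extracted, the inner sums carry a coprimality condition depending on the long outer variable. We use a different decomposition (Lemma~\ref{squares}),
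\[
\Sigma_q(U)=\sumk_k\frac{\mu(k)}{k^2}\sum_{(n,q)=1}\frac1n\,F_k\Bigl(\frac{U}{kn}\Bigr)^2 ,
\]
in which the function $F_k$ does not depend on $n$. The sum over $n$ is then an ordinary harmonic sum and can be replaced by an integral, while the sum over $k$ converges absolutely. We need no splitting, no contour integral and no mean value other than that of $1/n$.

The Euler product behind this decomposition is standard; see \cite[\S2]{CCHM22}, and \cite{DIT83,BDT20} for related products in the unsmoothed problem. What we add is to expand it as a combination of squares, a step we have not found elsewhere. Three further devices are borrowed. Coprimality conditions are removed by a convolution, as in \cite[Lemma~2]{Gra78}. Bounds valid in different ranges are merged by monotonicity, as in \cite[Prop.~5.15]{Hel19}. The linear term is evaluated exactly by M\"obius inversion, as in \cite[\S4.2]{ZA22}.

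Our only analytic input is the set of known bounds \eqref{small}--\eqref{large} for two single sums of the M\"obius function. No lemma of \cite{ZA22} or \cite{CCHM22} is used. As in both of those papers, the decimals \eqref{digits} require a machine computation. For them alone we quote from \cite{ZA22} the computed values \eqref{machine} of two integrals over a finite range, which we have not recomputed. The passage from those values to \eqref{digits} is proved here.

\section{Bounds on averages of the M\"obius function}\label{bounds}

For $x>0$, let
\[
m(x)=\sum_{n\le x}\frac{\mu(n)}n,\qquad
\check m(x)=\sum_{n}\frac{\mu(n)}n\log^+\Bigl(\frac xn\Bigr).
\]
The function $\check m$ is continuous, vanishes on $(0,1]$, and satisfies $x\check m'(x)=m(x)$ for $x\notin\mathbb Z$. It is known that
\begin{align}
|m(x)|&\le\sqrt{\frac2x},&|\check m(x)-1|&\le\frac1{\sqrt x}&&\text{if }1\le x\le10^{12},\label{small}\\
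|m(x)|&\le\frac1{69\log x},&|\check m(x)-1|&\le\frac{10^{-4}}{\log x}&&\text{if }x>10^{12}.\label{large}
\end{align}
The bounds \eqref{small} are in \cite[Lemmas 5.9, 5.10]{Hel19}. The first bound in \eqref{large} is due to Ramar\'e \cite{Ram15}. The second is a weak form of Daval's \cite[Thm.~B]{Dav20}, also recorded in \cite{ZA26}. Its constant $10^{-4}$ matters only for \eqref{digits}: elsewhere $1/138$ suffices, and this already follows from \cite[Thm.~1.5]{Ram15}.

For $\frac15\le\delta\le\frac12$ and $\varepsilon>0$, define
\[
w(x)=w_{\delta,\varepsilon}(x)=
\begin{cases}
x^{-\delta}&\text{if }0<x\le10^{12},\\
\max\{x^{-\delta},\ \varepsilon/\log x\}&\text{if }x>10^{12}.
\end{cases}
\]
The function $x^\delta w(x)$ is non-decreasing, so that
\begin{equation}\label{slow}
w(x/a)\le a^{\delta}w(x)\qquad(x>0,\ a\ge1).
\end{equation}
Also, for $X>0$,
\begin{equation}\label{wtail}
\int_X^\infty w(x)^2\,\frac{dx}x\le\frac{X^{-2\delta}}{2\delta}+\frac{\varepsilon^2}{\log\max\{X,10^{12}\}}.
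\end{equation}
By \eqref{small} and \eqref{large}, and trivially for $x<1$, we have on all of $(0,\infty)$
\begin{equation}\label{major}
|\check m-1|\le w\quad\text{if }\varepsilon\ge10^{-4},\qquad\qquad
|m|\le2w\quad\text{if }\varepsilon\ge\tfrac1{138}.
\end{equation}

We now introduce the functions to be squared. Define $g_k(a)$ by
\[
G_k(s)=\sum_{a\ge1}\frac{g_k(a)}{a^s}
=\prod_{p\mid q}\frac1{1-p^{-1-s}}\prod_{p\mid k}\frac{1-p^{-s}}{1-p^{-1-s}},\qquad\Re s>-1.
\]
Then $G_1(0)=Q$, whereas $G_k(0)=0$ for $k>1$. Set
\begin{equation}\label{FE}
F_k(x)=\sum_ag_k(a)\,\check m\Bigl(\frac xa\Bigr),\qquad
E_k(x)=F_k(x)-G_k(0)=\sum_ag_k(a)\Bigl(\check m\Bigl(\frac xa\Bigr)-1\Bigr).
\end{equation}
Both functions are continuous, piecewise $C^1$, and constant on $(0,1]$, where $F_k$ vanishes.

\begin{lemma}\label{transfer}
Let $w=w_{\delta,\varepsilon}$ and
\[
C_k(\delta)=\prod_{p\mid q}\frac1{1-p^{\delta-1}}\prod_{p\mid k}c_p(\delta),\qquad
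c_p(\delta)=1+\frac{p-1}{p^{1-\delta}-1}.
\]
If $\varepsilon\ge10^{-4}$, then $|E_k(x)|\le C_k(\delta)w(x)$ for $x>0$. If $\varepsilon\ge\frac1{138}$, then also $|xE_k'(x)|\le2C_k(\delta)w(x)$ for non-integral $x>0$.
\end{lemma}

\begin{proof}
Since $\frac{1-z}{1-z/p}=1-(p-1)\sum_{j\ge1}(z/p)^j$, we have $\sum_a|g_k(a)|a^\delta=C_k(\delta)$. Apply \eqref{major} and \eqref{slow} to each term of the series for $E_k$ in \eqref{FE}, and to each term of $xE_k'(x)=\sum_ag_k(a)m(x/a)$.
\end{proof}

The sums of these constants over $k$ are Euler products. They are bounded in \S\ref{numerics}, with the following result.

\begin{proposition}\label{products}
$\mathbf{a)}$ For every $q$, we have $\sum^*_kC_k(\frac15)^2k^{-8/5}\le42\cdot2^{\omega(q)}$.

\noindent$\mathbf{b)}$ For $q=v$ and either choice of sign,
\[
\frac1Q\sumk_{\mu(k)=\pm1}\frac{C_k(\frac{19}{40})^2}{k^2}\le
\begin{cases}106&\text{if }v=1,\\570&\text{if }v=2.\end{cases}
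\]
\end{proposition}

\section{The logarithmic sum as a combination of squares}

The proof rests on two lemmas, established in \S\ref{proofsquares} and \S\ref{proofparts} respectively.

\begin{lemma}\label{squares}
For $U>1$,
\[
\Sigma_q(U)=\sumk_k\frac{\mu(k)}{k^2}\sum_{(n,q)=1}\frac1n\,F_k\Bigl(\frac U{kn}\Bigr)^2
\qquad\text{and}\qquad
\sum_{(n,q)=1}\frac1n\,F_1\Bigl(\frac Un\Bigr)=\log U.
\]
\end{lemma}

\begin{lemma}\label{parts}
Let $f\ge0$ be continuous and piecewise $C^1$ on $(0,\infty)$, constant on $(0,1]$, and such that $\int_1^\infty f(x)\frac{dx}x<\infty$. Then, for every $Y>0$,
\[
\sum_{(n,q)=1}\frac{f(Y/n)-f(1)}n
=\frac1Q\int_1^\infty f(x)\frac{dx}x-\frac{f(1)}Q(\log Y+\gamma_q)+O^*\bigl(2^{\omega(q)}R(f,Y)\bigr),
\]
where
\[
R(f,Y)=f(Y)+\frac1Y\int_0^Y|xf'(x)|\,dx+\int_Y^\infty f(x)\frac{dx}x.
\]
\end{lemma}

\subsection{The identity}\label{proofsquares}

\begin{proof}[Proof of Lemma \ref{squares}]
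Let $\Re s,\Re t>0$. By \eqref{FE}, we have $F_k(x)=\sum_d\alpha_k(d)\log^+(x/d)$, where
\[
A_k(s)=\sum_d\frac{\alpha_k(d)}{d^s}=\frac{G_k(s)}{\zeta(1+s)}
=\prod_{p\mid k}(1-p^{-s})\prod_{p\nmid kq}(1-p^{-1-s}).
\]
Note that $\sum_d|\alpha_k(d)d^{-s}|\le2^{\omega(k)}\zeta(1+\Re s)$, so all the series below converge absolutely.

Write $\xi=p^{-s}$ and $\eta=p^{-t}$. Multiplying out, one checks that
\begin{equation}\label{key}
\Bigl(1-\frac{\xi\eta}p\Bigr)\Bigl(1-\frac\xi p-\frac\eta p+\frac{\xi\eta}p\Bigr)
=\Bigl(1-\frac\xi p\Bigr)\Bigl(1-\frac\eta p\Bigr)-\frac{\xi\eta}{p^2}(1-\xi)(1-\eta).
\end{equation}
Divide by $1-\xi\eta/p$ and take the product over $p\nmid q$. This gives
\[
\sum_{(de,q)=1}\frac{\mu(d)\mu(e)}{[d,e]\,d^se^t}
=\sum_{(n,q)=1}\frac1{n^{1+s+t}}\sumk_k\frac{\mu(k)}{k^{2+s+t}}A_k(s)A_k(t).
\]
The coefficients of $d^{-s}e^{-t}$ on the two sides agree, so we may replace $d^{-s}e^{-t}$ throughout by $\log^+(U/d)\log^+(U/e)$. The left side becomes $\Sigma_q(U)$, and $(kn)^{-s-t}A_k(s)A_k(t)$ becomes $F_k(U/(kn))^2$. This is the first formula. The second follows in the same way from $A_1(s)\sum_{(n,q)=1}n^{-1-s}=1$.
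\end{proof}

\subsection{The sum over $n$}\label{proofparts}

\begin{proof}[Proof of Lemma \ref{parts}]
For every $y>0$,
\[
\sum_{n\le y}\frac1n-\log y-\gamma=\int_y^\infty\frac{\{u\}}{u^2}\,du-\frac{\{y\}}y=O^*\Bigl(\frac1y\Bigr).
\]
Hence, by M\"obius inversion,
\begin{equation}\label{harmonic}
H(y):=\sum_{\substack{n\le y\\(n,q)=1}}\frac1n=\sum_{d\mid q}\frac{\mu(d)}d\sum_{n\le y/d}\frac1n
=\frac{\log y+\gamma_q}Q+O^*\Bigl(\frac{2^{\omega(q)}}y\Bigr).
\end{equation}
Letting $y\to1^-$, we see that $\gamma_q/Q\le2^{\omega(q)}$.

Since $f(Y/n)-f(1)=\int_0^{Y/n}f'(x)\,dx$, the sum to be estimated equals $\int_0^YH(Y/x)f'(x)\,dx$. Insert \eqref{harmonic}. Its error term contributes at most $2^{\omega(q)}Y^{-1}\int_0^Y|xf'(x)|\,dx$. Its main term contributes $1/Q$ times
\[
\int_0^Y\Bigl(\log\frac Yx+\gamma_q\Bigr)f'(x)\,dx
=\gamma_qf(Y)-f(1)(\log Y+\gamma_q)+\int_1^Yf(x)\frac{dx}x.
\]
This is an integration by parts if $Y\ge1$, and both sides vanish if $Y<1$. It remains to write $\int_1^Y=\int_1^\infty-\int_Y^\infty$.
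\end{proof}

\section{Main term and conclusion}\label{conclusion}

Define
\begin{equation}\label{sq}
\Phi_q(x)=\frac1Q\sumk_k\frac{\mu(k)}{k^2}E_k(x)^2,\qquad
\fs_q=Q\gamma_q-\int_1^\infty\Phi_q(x)\frac{dx}x.
\end{equation}
The sum and the integral converge absolutely, and may be interchanged, by Lemma~\ref{transfer}, Proposition~\ref{products}~$\mathbf{a)}$ and \eqref{wtail}.

\begin{theorem}\label{precise}
Write $\Sigma_q(U)=Q\log U-\fs_q+\Xi_q(U)$. For all $q\ge1$ and $U>1$,
\begin{equation}\label{error}
|\Xi_q(U)|\le4^{\omega(q)}\Bigl(\frac{430}{U^{2/5}}+\frac1{350\log U}\Bigr).
\end{equation}
\end{theorem}

\begin{proof}
For $k>1$ we have $F_k=E_k$ and $E_k(1)=0$. For $k=1$ we have $E_1(1)=-Q$ and $F_1^2=E_1^2-Q^2+2QF_1$. Thus the two formulas of Lemma~\ref{squares} give
\[
\Sigma_q(U)=2Q\log U+\sumk_k\frac{\mu(k)}{k^2}\sum_{(n,q)=1}\frac{E_k(U/(kn))^2-E_k(1)^2}n.
\]
Apply Lemma~\ref{parts} with $f=E_k^2$ and $Y=U/k$. The term containing $f(1)$ is present only for $k=1$, when it equals $-Q(\log U+\gamma_q)$. The main terms therefore add up to $Q\log U-\fs_q$, and
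\[
|\Xi_q(U)|\le2^{\omega(q)}\sumk_k\frac{R(E_k^2,U/k)}{k^2}.
\]

Take $w=w_{1/5,\,1/138}$ and $C_k=C_k(\frac15)$. Lemma~\ref{transfer} gives $f\le C_k^2w^2$ and $|xf'|\le4C_k^2w^2$. By \eqref{slow},
\[
\frac1Y\int_0^Yw(x)^2\,dx\le\frac{w(Y)^2}Y\int_0^Y\Bigl(\frac Yx\Bigr)^{2/5}dx=\frac53\,w(Y)^2.
\]
Consequently
\[
R(E_k^2,Y)\le C_k^2\,W(Y),\qquad\text{where}\quad W(Y)=\frac{23}3\,w(Y)^2+\int_Y^\infty w(x)^2\frac{dx}x.
\]
By \eqref{slow} again, $W(U/k)\le k^{2/5}W(U)$. Proposition~\ref{products}~$\mathbf{a)}$ now yields
\begin{equation}\label{general}
|\Xi_q(U)|\le42\cdot4^{\omega(q)}\,W(U).
\end{equation}
Finally, by \eqref{wtail} and $\log10^{12}>27$,
\[
W(U)\le\Bigl(\frac{23}3+\frac52\Bigr)U^{-2/5}+\Bigl(\frac{23}{3\cdot27}+1\Bigr)\frac1{138^2\log U}.
\]
Multiplied by $42$, the two coefficients become $427$ and $0.00283\ldots<\frac1{350}$.
\end{proof}

The function $U^{-2/5}\log U$ is at most $0.92$ for $U>1$, and at most $2.88\cdot10^{-4}$ for $U\ge10^{25/2}$. This gives the values of $K_q$ in Theorem~\ref{main}.

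\begin{remark}
For $U\ge10^7$, \eqref{error} gives $|\Xi_v(U)|\le0.01\,U^{-1/3}\log^4U+0.012/\log U$, which contains the bounds of this shape in \cite[\S5]{ZA22}. Also, the proof of \eqref{general} uses only \eqref{slow}, the inequalities $|\check m-1|\le w$ and $|m|\le2w$, and the finiteness of $W$. With the classical error term in the prime number theorem, it therefore gives $\Xi_q(U)\ll4^{\omega(q)}\exp(-c\sqrt{\log U})$ for some $c>0$. The case $q=1$ of this bound is in \cite{CCHM22}.
\end{remark}

\noindent\textbf{The decimals of $\fs_1$ and $\fs_2$.}
Helfgott \cite[Ch.~6]{Hel19} and Zuniga Alterman \cite[\S3]{ZA22} consider the function
\[
h_q(x)=B_q(x)-\frac{\pi^2\kappa(q)}{6q}\bigl(2F_1(x)-Q\bigr),\qquad
B_q(x)=\sum_{\substack{(d,e)=1\\(de,q)=1}}\frac{\mu(d)\mu(e)}{\kappa(d)\kappa(e)}\log^+\Bigl(\frac xd\Bigr)\log^+\Bigl(\frac xe\Bigr).
\]
In their notation, $F_1=\check m_q$ and $B_q(x)=\sum_{(d,q)=1}\mu(d)\kappa(d)^{-2}\tilde m_{dq}(x/d)^2$. The integral of $h_q(x)/x$ over a bounded interval is a finite sum of elementary terms. The interval arithmetic computation reported in \cite[\S5]{ZA22} gives
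\begin{equation}\label{machine}
\int_1^{10^8}h_v(x)\frac{dx}x=O^*(2\cdot10^{-8})+
\begin{cases}-0.04951001&\text{if }v=1,\\\phantom{-}2.6348127&\text{if }v=2.\end{cases}
\end{equation}

To use these two numbers, we show that $\Phi_q$ is a multiple of $h_q$. In the notation of \S\ref{proofsquares},
\[
\Bigl(1-\frac\xi p\Bigr)\Bigl(1-\frac\eta p\Bigr)-\frac{(1-\xi)(1-\eta)}{p^2}
=\Bigl(1-\frac1{p^2}\Bigr)\Bigl(1-\frac{\xi+\eta}{p+1}\Bigr).
\]
The product of the left side over $p\nmid q$ is $\sum^*_k\mu(k)k^{-2}A_k(s)A_k(t)$. Comparing coefficients as before, we find
\[
\frac1Q\sumk_k\frac{\mu(k)}{k^2}F_k(x)^2=\frac{6q}{\pi^2\kappa(q)}B_q(x).
\]
The left side equals $\Phi_q(x)+2F_1(x)-Q$, so that $\Phi_q=\frac{6q}{\pi^2\kappa(q)}h_q$. In particular, \eqref{sq} is the closed form for $\fs_q$ found in \cite{ZA22}.

It remains to bound the integral in \eqref{sq} beyond $10^8$. Take $w=w_{19/40,\,10^{-4}}$. By \eqref{wtail},
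\[
\int_{10^8}^\infty w(x)^2\frac{dx}x\le\frac{10^{-7.6}}{0.95}+\frac{10^{-8}}{27}<2.7\cdot10^{-8}.
\]
The terms of $\Phi_v$ with $\mu(k)=1$ and those with $\mu(k)=-1$ have opposite signs, so $|\Phi_v|$ is at most the larger of their two totals. By Lemma~\ref{transfer} and Proposition~\ref{products}~$\mathbf{b)}$, we get $|\Phi_1|\le106\,w^2$ and $|\Phi_2|\le570\,w^2$. The two tails are thus below $2.9\cdot10^{-6}$ and $1.54\cdot10^{-5}$. Since
\[
\gamma+\frac6{\pi^2}\cdot0.04951001=0.60731414\ldots,\qquad
2(\gamma+\log2)-\frac4{\pi^2}\cdot2.6348127=1.47287632\ldots,
\]
we conclude from \eqref{machine} that
\[
\fs_1=0.6073141+O^*(3\cdot10^{-6}),\qquad\fs_2=1.4728763+O^*(1.6\cdot10^{-5}).
\]
This gives \eqref{digits} and completes the proof of Theorem~\ref{main}. The first value agrees with the independent computation $0.607314\ldots$ of \cite{CCHM22}.

\section{Numerical matters}\label{numerics}

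Only the primes up to $7$ and six values of $\zeta$ are needed in this section.

\begin{proof}[Proof of Proposition \ref{products}]
Let $(\delta,\sigma)$ be $(\frac15,\frac85)$ or $(\frac{19}{40},2)$, and put $u_p=c_p(\delta)^2p^{-\sigma}$ and $\Pi=\prod_p(1+u_p)$. As $\delta\le\frac12$,
\[
c_p(\delta)=p^\delta+1+\frac{p^\delta-1}{p^{1-\delta}-1}\le p^\delta+1+p^{2\delta-1}.
\]
So $u_p\le p^{2\delta-\sigma}+2bp^{\delta-\sigma}+b^2p^{-\sigma}$ for $p\ge11$, where $b=1+11^{2\delta-1}$. Let $Z(y)=\zeta(y)\prod_{p\le7}(1-p^{-y})$ for $y>1$. Since $\sum_{p\ge11}p^{-y}\le\log Z(y)$, we obtain
\[
\Pi\le P\cdot Z(\sigma-2\delta)\,Z(\sigma-\delta)^{2b}\,Z(\sigma)^{b^2},\qquad P=\prod_{p\le7}(1+u_p).
\]
In the table, the $u_p$ are rounded to three decimals and the later entries are upper bounds.
\begin{center}
\small
\renewcommand{\arraystretch}{1.3}
\setlength{\tabcolsep}{4pt}
\begin{tabular}{|c||cccc||ccccc||c|}
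\hline
$(\delta,\sigma)$&$u_2$&$u_3$&$u_5$&$u_7$&$P$&$b$&$Z(\sigma-2\delta)$&$Z(\sigma-\delta)$&$Z(\sigma)$&$\Pi$\\\hline
$(\frac15,\frac85)$&$1.821$&$1.010$&$0.485$&$0.301$&$10.96$&$1.24$&$1.787$&$1.267$&$1.120$&$42$\\\hline
$(\frac{19}{40},2)$&$2.687$&$1.411$&$0.644$&$0.391$&$20.33$&$1.89$&$5.18$&$1.16$&$1.032$&$210$\\\hline
\end{tabular}
\end{center}

$\mathbf{a)}$ Use the first row. The sum equals
\[
\Pi\,\prod_{p\mid q}\frac{(1-p^{-4/5})^{-2}}{1+u_p}.
\]
The numerator is below $5.53$ for $p=2$, below $2.93$ for $p=3$, and below $2$ for $p\ge5$. Hence each factor is at most $2$.

$\mathbf{b)}$ Use the second row. For $v=1$, the two sums are $\frac12\bigl(\Pi\pm\prod_p(1-u_p)\bigr)$. If $p\ge5$, then $c_p(\delta)\le2+\sqrt p<p$, so that $0<u_p<1$. Thus $|\prod_p(1-u_p)|\le(u_2-1)(u_3-1)<1$, and both sums are at most $105.5$. On passing to $v=2$, the even $k$ are dropped and the remaining terms are multiplied by $\frac12(1-2^{-21/40})^{-2}<5.4$. This gives at most $570$.
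\end{proof}

\end{document}
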